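\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{notation}[thm]{Notation}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\ga}{\gamma}
\newcommand{\ove}{\overline}
\newcommand{\hG}{\widehat G}
\newcommand{\PP}{\mathbf P}
\newcommand{\UU}{\mathbf U}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\title{On the nilpotent genus of polycyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

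\begin{abstract}
Let $G$ be a residually nilpotent polycyclic group. We show that every finitely generated para-$G$ group is polycyclic. This removes the metabelian hypothesis from a theorem of Baumslag, Mikhailov and Orr. The proof also applies to soluble minimax groups and to pro-$p$ completions.

We then decide for which $G$ the Hirsch length is shared by all finitely generated para-$G$ groups, and for which $G$ the pronilpotent completion is locally polycyclic. Each of these holds if and only if $G$ is nilpotent-by-nilpotent, which completes results of Baumslag--Mikhailov--Orr and O'Sullivan. Consequently, being para-$G$ ceases to be a symmetric relation in derived length three. Finally, we give a polycyclic group and a finitely generated, infinitely presented group that are residually-$2$ and have isomorphic pronilpotent completions.
\end{abstract}

\maketitle

\section{Introduction}

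Ever since Baumslag \cite{Bau67} constructed parafree groups that are not free, it has been asked which properties of a residually nilpotent group are visible in its lower central quotients. Two residually nilpotent groups $G$ and $H$ lie in the same \emph{nilpotent genus} if $G/\ga_nG\cong H/\ga_nH$ for all $n$. If these isomorphisms are induced by a single homomorphism $G\to H$, then $H$ is called \emph{para-$G$}. Such a homomorphism is injective, so we regard it as an inclusion.

For general groups little survives: Bridson and Reid \cite{BR15} showed that even finite presentability is not an invariant of the nilpotent genus. Baumslag, Mikhailov and Orr \cite{BMO17} found that metabelian groups are much more rigid. Let $G$ be finitely generated, residually nilpotent and metabelian, and let $H$ be a finitely generated para-$G$ group. They proved the following (see also \cite[Theorems 12.2--12.4]{BMO12}).
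\begin{enumerate}
\item If $G$ is polycyclic, then so is $H$.
\item If $G$ is polycyclic, then its \emph{pronilpotent completion} $\hG=\varprojlim G/\ga_nG$ is locally polycyclic.
\item The group $G$ is para-$H$. In particular, if $G$ is polycyclic, then $G$ and $H$ have the same Hirsch length.
\end{enumerate}
O'Sullivan \cite{OS} took up the problem of extending these results beyond metabelian groups, and obtained (2) and the equality of Hirsch lengths for a certain class of polycyclic groups. We settle the problem for arbitrary polycyclic groups. Statement (1) is always true, while (2) and (3) are not, and we identify exactly when (2) and the equality of Hirsch lengths hold.

Our first result only requires the inclusion to be surjective on abelianisations. Given a finite set of primes $\pi$, we call a group \emph{$\pi$-minimax} if it has a finite subnormal series each of whose factors is cyclic or is a quasicyclic $\ell$-group with $\ell\in\pi$. For $\pi=\emptyset$ these are the polycyclic groups.

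\begin{thmA}\label{A}
Let $H$ be a finitely generated group and let $G\leq H$ be $\pi$-minimax. Suppose that one of the following holds.
\begin{itemize}
\item[(a)] $H$ is residually nilpotent and $H=G[H,H]$.
\item[(b)] For some prime $p$, $H$ is residually-$p$ and $H=G[H,H]H^p$.
\end{itemize}
Then $H$ is $\pi$-minimax. In particular, if $G$ is polycyclic, then every finitely generated para-$G$ group is polycyclic.
\end{thmA}

The proof is given in Section \ref{secA}. In the metabelian case, the conclusion follows from the Telescope Theorem \cite[Theorem 10.2]{BMO12}, which embeds $H$ back into $G$. No argument of this kind is available in general, because $H$ may be much larger than $G$. The next theorem says precisely when this happens. Recall that a group is \emph{metanilpotent} if it has a nilpotent normal subgroup with nilpotent quotient.

\begin{thmA}\label{B}
Let $G$ be a residually nilpotent polycyclic group. The following statements are equivalent.
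\begin{itemize}
\item[(i)] The group $G$ is metanilpotent.
\item[(ii)] The completion $\hG$ is locally polycyclic.
\item[(iii)] The completion $\hG$ has no section isomorphic to $\Z\wr\Z$.
\item[(iv)] The group $G$ has finite index in every finitely generated para-$G$ group.
\item[(v)] The Hirsch lengths of the finitely generated para-$G$ groups are bounded.
\end{itemize}
\end{thmA}

We prove this in Section \ref{secB}. The implications from (i) to the other statements extend the results of \cite{BMO17,OS} quoted above. Those papers give sufficient conditions, and the main new point here is the converse. When $G$ is not metanilpotent, solving equations in $\hG$ in the manner of Levine \cite{Lev89} allows us to extract roots of certain elements modulo the Fitting subgroup. The eigenvalues of these roots are algebraic integers of unbounded degree, and this forces the Hirsch length to grow.

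\subsection{Applications to the nilpotent genus}
Every polycyclic group is virtually metanilpotent, but an extension of index two is already enough to break the conditions of Theorem \ref{B}.

\begin{corA}\label{Cc}
There is a residually-$2$ polycyclic group $G=\Z^2\rtimes D_\infty$ of derived length three that admits, for every odd $q\geq 3$, a polycyclic para-$G$ group $H_q$ of Hirsch length $2q+1$. The groups $H_q$ are pairwise non-commensurable, and $G$ is not para-$H_q$ for any such $q$.
\end{corA}

So the symmetry in (3) fails at the first derived length where it could. Corollary \ref{Cc} also contrasts with the theorem of Grunewald--Pickel--Segal \cite{GPS80} that only finitely many polycyclic groups share a given profinite completion. Similarly, Sabbagh and Wilson \cite{SW91} proved that the profinite completion of a finitely generated residually finite group detects whether the group is polycyclic. The pronilpotent version of their theorem is false, so the homomorphism in the last assertion of Theorem \ref{A} cannot be dispensed with.

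\begin{thmA}\label{D}
There are three-generated residually-$2$ groups $G$ and $H$ with $\hG\cong\widehat H$ such that $G$ is polycyclic and $H$ is not finitely presented.
\end{thmA}

Both examples are constructed in Section \ref{secex}. By Theorem \ref{B}(ii), the group $G$ in Theorem \ref{D} cannot be metanilpotent. We do not determine whether this is the only restriction.

\begin{question}
For which polycyclic groups $G$ is every finitely generated residually nilpotent group $H$ with $\widehat H\cong\hG$ polycyclic?
\end{question}

Our last application is topological. We write $\ga_\omega G=\bigcap_n\ga_nG$.

\begin{corA}\label{E}
Let $X\to Y$ be a map of finite connected CW complexes that is bijective on $H_1(-;\Z)$ and surjective on $H_2(-;\Z)$. Then $\pi_1X/\ga_\omega\pi_1X$ is polycyclic if and only if $\pi_1Y/\ga_\omega\pi_1Y$ is. In particular, this property is a homology cobordism invariant of closed connected smooth manifolds.
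\end{corA}

\subsection{Organisation of the paper}
Section \ref{secpre} collects the facts that we need about closures and completions. In Section \ref{secmeta} we show that dense subgroups of metanilpotent polycyclic groups have finite index. We use this to prove Theorem \ref{A} and Corollary \ref{E} in Section \ref{secA}, and Theorem \ref{B} in Section \ref{secB}. Section \ref{secex} contains the proofs of Corollary \ref{Cc} and Theorem \ref{D}.

\section{Nilpotent topologies and completions}\label{secpre}

\begin{notation}
We write $x^g=g^{-1}xg$ and $[x,g]=x^{-1}x^g$, and modules are right modules. The derived subgroup of $G$ is $G'$, its upper central series is $1=Z_0(G)\leq Z_1(G)\leq\cdots$, and its Fitting subgroup is $\Fit(G)$. The Hirsch length of a polycyclic group $G$ is $h(G)$. A bar denotes topological closure.
\end{notation}

\subsection{Closures}
It is convenient to treat several topologies at once.

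\begin{defi}
A Hausdorff group topology on $H$ is \emph{admissible} if the identity has a basis of neighbourhoods consisting of normal subgroups $U$ with $H/U$ nilpotent.
\end{defi}

One example is the \emph{nilpotent topology} of a residually nilpotent group, for which the subgroups $\ga_nH$ form such a basis. Another is the pro-$p$ topology of a residually-$p$ group. If $H=GH'$, then $G$ maps onto every nilpotent quotient of $H$, so it is dense in the nilpotent topology. If $H=GH'H^p$, then $G$ maps onto every finite $p$-quotient of $H$, so it is dense in the pro-$p$ topology.

Admissibility passes to subgroups and to quotients by closed normal subgroups. In particular, such quotients are residually nilpotent (and residually-$p$ in the case of the pro-$p$ topology). They are residually finite when $H$ is finitely generated.

\begin{lem}\label{closure}
Let $H$ be a Hausdorff topological group with a dense subgroup $G$.
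\begin{itemize}
\item[(a)] For all $X,Y\leq H$ we have $[\ove X,\ove Y]\leq\ove{[X,Y]}$. Hence the closure of an abelian, nilpotent or soluble subgroup has the same property.
\item[(b)] If $N\unlhd G$, then $\ove N\unlhd H$. If $G/N$ is nilpotent, then so is $H/\ove N$. If $G/N$ is finite, then $H=G\ove N$.
\item[(c)] If $M\leq H$ is closed, then so is every $Z_i(M)$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) follows from the continuity of the commutator. For (b), the set of $g\in H$ with $\ove N^{\,g}\subseteq\ove N$ is closed and contains $G$, so $\ove N$ is normal. The second assertion follows by applying (a) to the Hausdorff group $H/\ove N$. If $G/N$ is finite, then the dense subgroup $G\ove N$ is a finite union of closed cosets, so it equals $H$. Finally, $Z_i(M)$ is cut out of $M$ by the closed conditions $[x,m_1,\dots,m_i]=1$ with $m_1,\dots,m_i\in M$, which gives (c).
\end{proof}

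\subsection{Para-$G$ groups inside the completion}
Let $G$ be residually nilpotent, and denote by $\hG_n$ the kernel of $\hG\to G/\ga_nG$. The subgroups $\hG_n$ define an admissible topology on $\hG$. In this topology $\hG$ is complete, $G$ is dense, and $\hG_n$ is the closure of $\ga_nG$. Moreover,
\[
G\cap\hG_n=\ga_nG\qquad\text{and}\qquad[\hG_n,\hG]\leq\hG_{n+1}.
\]
In particular, $\hG$ induces on $G$ its nilpotent topology.

\begin{lem}\label{para}
If $G\leq H\leq\hG$ and $H=GH'$, then $H$ is para-$G$.
\end{lem}

\begin{proof}
Since $\ga_nH\leq\hG_n$, the group $H$ is residually nilpotent and $G\cap\ga_nH=\ga_nG$. So the maps $G/\ga_nG\to H/\ga_nH$ are injective. They are surjective because $H=GH'$.
\end{proof}

The following way of producing such subgroups is a special case of the construction of the algebraic closure by Levine \cite{Lev89}.

\begin{lem}\label{equation}
Let $u\in\ga_mG$, let $g_1,\dots,g_r\in G$ and let $k\geq1$. There exists $x\in\hG_m$ with
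\[
x=u\,\big([x,g_1]\cdots[x,g_r]\big)^k,
\]
and the group $\langle G,x\rangle$ is para-$G$.
\end{lem}

\begin{proof}
Denote the right-hand side by $T(x)$. The map $T$ is continuous and preserves $\hG_m$. Since $\hG_n/\hG_{n+1}$ is central in $\hG/\hG_{n+1}$, a congruence $x\equiv y\bmod\hG_n$ implies $T(x)\equiv T(y)\bmod\hG_{n+1}$. Hence the sequence $T^n(1)$ converges to a fixed point $x\in\hG_m$. If $H=\langle G,x\rangle$, then the equation shows that $x\in GH'$, so Lemma \ref{para} applies.
\end{proof}

\subsection{Minimax groups}
The class of $\pi$-minimax groups is closed under subgroups, quotients and extensions. By right exactness, the tensor product of two abelian $\pi$-minimax groups is $\pi$-minimax. Each factor $\ga_iM/\ga_{i+1}M$ of a group $M$ is a quotient of $(M/M')^{\otimes i}$, and this gives the first two of the following standard facts. The third goes back to Malcev; see \cite[Section 5.2]{LR04}.

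\begin{prop}\label{facts}
\leavevmode
\begin{itemize}
\item[(a)] A nilpotent group with $\pi$-minimax abelianisation is $\pi$-minimax.
\item[(b)] If $M$ is finitely generated nilpotent and $X\leq M$ satisfies $|M:XM'|<\infty$, then $|M:X|<\infty$.
\item[(c)] If $G$ is $\pi$-minimax, then $\Fit(G)$ is nilpotent and $G/\Fit(G)$ is virtually abelian.
\end{itemize}
\end{prop}

\section{Dense subgroups of metanilpotent groups}\label{secmeta}

We begin with a well-known property of representations of nilpotent groups, and include its short proof.

\begin{lem}\label{duality}
Let $Q$ be a nilpotent group and let $V$ and $W$ be finite-dimensional $\Q Q$-modules. If $\Hom_Q(V,W)\neq0$, then $\Hom_Q(W,V)\neq0$.
\end{lem}

\begin{proof}
We first show, by induction on the dimension, that a finite-dimensional $\Q Q$-module $E$ with a trivial composition factor has a non-zero fixed vector. We may assume that $Q$ is non-trivial and acts faithfully. Take $1\neq z\in Z(Q)$ and consider the submodules $E_j=\ker(z-1)^j$. For $d=\dim E$, the operator $z-1$ is invertible on $E/E_d$, so this quotient has no trivial composition factor. Therefore some $E_{j+1}/E_j$ has one. The map $(z-1)^j$ embeds $E_{j+1}/E_j$ into $E_1$, and $E_1\neq E$. So the induction hypothesis applies to $E_1$.

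Now let $0\neq f\in\Hom_Q(V,W)$ and put $E=\Hom_\Q(W,V)$. Then $g\mapsto\tr(f\circ g)$ is a non-zero $Q$-invariant linear form on $E$. By the previous paragraph, $\Hom_Q(W,V)=E^Q$ is non-zero.
\end{proof}

\begin{prop}\label{finiteindex}
Let $H$ be a residually nilpotent group with a finitely generated nilpotent normal subgroup $M$ such that $Q=H/M$ is nilpotent. If $G\leq H$ satisfies $H=GH'$, then $|H:G|$ is finite.
\end{prop}

\begin{proof}
The group $H/[M,H]$ is nilpotent, so $H=G[M,H]$. It follows that
\begin{equation}\label{eqM}
H=GM\qquad\text{and}\qquad M=(G\cap M)[M,H].
\end{equation}
Suppose that $|H:G|=|M:G\cap M|$ is infinite. The subgroup $(G\cap M)M'$ is normal in $GM=H$, and it has infinite index in $M$ by Proposition \ref{facts}(b). Let $U$ be the quotient of $M/(G\cap M)M'$ by its torsion subgroup. This is a non-zero torsion-free $\Z Q$-module, and $U=[U,Q]$ by \eqref{eqM}.

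Write $Z_i=Z_i(M)$, and let $i$ be the least index such that $Z_{i+1}$ has non-trivial image in $U$. Then the $\Z Q$-module $A=Z_{i+1}/Z_i$ has a non-zero homomorphism to $U$, which remains non-zero after tensoring with $\Q$. Lemma \ref{duality} gives a non-zero $Q$-homomorphism $U\otimes\Q\to A\otimes\Q$. If $e$ is the exponent of the torsion subgroup of $A$, then $eA$ is a torsion-free submodule of $A$ that spans $A\otimes\Q$. Clearing denominators, we obtain a non-zero $Q$-homomorphism $U\to eA$.

The image $D$ of this homomorphism is a non-trivial subgroup of $H/Z_i$ with $D=[D,H/Z_i]$. So $H/Z_i$ is not residually nilpotent. On the other hand, $M$ is open, and hence closed, in the nilpotent topology of $H$. Thus $Z_i$ is closed by Lemma \ref{closure}(c), which is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{secA}

The next proposition reduces Theorem \ref{A} to a statement about the quotient by the closure of the Fitting subgroup. It uses the observation that an abelian normal section has the same annihilator as any dense submodule. Versions of this observation appear as the invariance of the coordinate ring in \cite[Section 13]{BMO12} and in the proof of \cite[Theorem 3.11]{IM26}.

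\begin{prop}\label{Fitting}
Let $H$ be a finitely generated group with an admissible topology. Let $G\leq H$ be a dense $\pi$-minimax subgroup and put $F=\Fit(G)$. If $G\ove F$ has finite index in $H$, then $H$ is $\pi$-minimax.
\end{prop}

\begin{proof}
By Lemma \ref{closure} and Proposition \ref{facts}(c), the group $H$ is soluble, $M=\ove F$ is a nilpotent normal subgroup, and $H/M$ is virtually abelian. So $H/M$ is polycyclic. By Proposition \ref{facts}(a), it suffices to prove that $M/M'$ is $\pi$-minimax.

The group $GM$ is finitely generated, and its quotient $Q=GM/M$ is virtually abelian. Hence $Q$ is finitely presented and $\Z Q$ is a noetherian ring. It follows that $M/M'$ is a noetherian $\Z Q$-module.

Put $M_i=\ove{\ga_iF}$. These subgroups are normal in $H$, they are eventually trivial, and $[M_i,M]\leq M_{i+1}$. So each $A_i=M_i/M_{i+1}$ is a $\Z Q$-module. Let $J_i\unlhd\Z Q$ be its annihilator.

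\begin{claim}\label{ann}
The additive group of $\Z Q/J_i$ is $\pi$-minimax.
\end{claim}

Let $B$ be the image of $\ga_iF$ in $A_i$. It is dense and $\pi$-minimax, and it is a submodule because $G$ maps onto $Q$. Being abelian and minimax, $B$ contains elements $b_1,\dots,b_n$ such that $B/\langle b_1,\dots,b_n\rangle$ is divisible. Suppose that $\alpha\in\Z Q$ kills $b_1,\dots,b_n$. Then $B\alpha$ is a divisible subgroup of the residually finite group $H/M_{i+1}$, so $B\alpha=0$. Since $\alpha$ acts continuously on the Hausdorff group $A_i$, we get $\alpha\in J_i$. Therefore $\alpha\mapsto(b_1\alpha,\dots,b_n\alpha)$ embeds $\Z Q/J_i$ into $B^n$, and the claim follows.

The modules $M_iM'/M_{i+1}M'$ are the factors of a finite filtration of $M/M'$, so they are finitely generated. The $i$-th one is a quotient of $A_i$, so it is a module over $\Z Q/J_i$. By Claim \ref{ann}, all these factors are $\pi$-minimax, and hence so is $M/M'$.
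\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Give $H$ its nilpotent topology in case (a) and its pro-$p$ topology in case (b). In both cases $G$ is dense. Put $F=\Fit(G)$ and $H_1=H/\ove F$, and let $G_1$ be the image of $G$ in $H_1$. By Proposition \ref{Fitting}, it is enough to show that $|H_1:G_1|$ is finite.

By Proposition \ref{facts}(c), $G_1$ has an abelian normal subgroup of finite index. Let $L$ be its closure in $H_1$. By Lemma \ref{closure}, $L$ is an abelian normal subgroup of finite index in $H_1$. In particular, it is finitely generated. As $L$ is closed, the finite group $H_1/L$ is nilpotent, and in case (b) it is a $p$-group.
\begin{itemize}
\item[(a)] The group $H_1$ is residually nilpotent and $H_1=G_1H_1'$. So Proposition \ref{finiteindex} applies with $M=L$.
\item[(b)] The quotient $H_1/L^p$ is a finite $p$-group, so $H_1=G_1L^p$ and $L=(G_1\cap L)L^p$. Thus $L/(G_1\cap L)$ is a finitely generated $p$-divisible abelian group, and so it is finite.
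\end{itemize}
In both cases $G_1$ has finite index in $H_1$. The last assertion of the theorem is case (a) with $\pi=\emptyset$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{E}]
By the theorem of Stallings \cite{Sta65}, the map $\pi_1X\to\pi_1Y$ induces isomorphisms on all lower central quotients. So $H=\pi_1Y/\ga_\omega\pi_1Y$ is para-$G$ for $G=\pi_1X/\ga_\omega\pi_1X$. If $G$ is polycyclic, then so is $H$ by Theorem \ref{A}. The converse holds because $G\leq H$. For a homology cobordism, apply this to the inclusions of the two boundary components.
\end{proof}

\section{The Hirsch length and the pronilpotent completion}\label{secB}

We split Theorem \ref{B} into two propositions, according to whether $G$ is metanilpotent or not. Throughout this section, $G$ is a residually nilpotent polycyclic group and $F=\Fit(G)$. Note that $G$ is metanilpotent exactly when $G/F$ is nilpotent.

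\subsection{The metanilpotent case}

\begin{prop}\label{positive}
If $G$ is metanilpotent, then $\hG$ is locally polycyclic, and $G$ has finite index in every finitely generated para-$G$ group.
\end{prop}

\begin{proof}
Choose $k$ with $\ga_kG\leq F$. Let $H$ be the subgroup of $\hG$ generated by $G$ and finitely many further elements, with the topology induced from $\hG$. The closure of $F$ in $H$ contains $H\cap\hG_k$, and $H=G(H\cap\hG_k)$. So $H$ is polycyclic by Proposition \ref{Fitting}.

Now let $H$ be a finitely generated para-$G$ group, with its nilpotent topology. It is polycyclic by Theorem \ref{A}. By Lemma \ref{closure}, both $\ove F$ and $H/\ove F$ are nilpotent. Hence $|H:G|$ is finite by Proposition \ref{finiteindex}.
\end{proof}

\subsection{The remaining case}
The closure of $F$ in the nilpotent topology of $G$ is nilpotent and normal, so $F$ is closed. By Lemma \ref{closure}(c), the subgroups $Z_i=Z_i(F)$ are closed too.

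\begin{lem}\label{setup}
Suppose that $G$ is not metanilpotent. Then there exist integers $m,r\geq1$ and elements $g_1,\dots,g_r\in G$ with the following properties.
\begin{enumerate}
\item The group $\hG_m$ is profinite.
\item For all $y\in\ga_mG$, we have $[y,g_1]\cdots[y,g_r]\equiv y^{-r}\bmod F$.
\item Some $u\in\ga_mG$ has an eigenvalue on some $(Z_{i+1}/Z_i)\otimes\C$ that is not a root of unity.
\end{enumerate}
\end{lem}

\begin{proof}
The group $Q=G/F$ is residually nilpotent and virtually abelian, but not nilpotent. Let $V$ be the closure in $Q$ of an abelian normal subgroup of finite index. Then $V$ is abelian and $Q/V$ is finite and nilpotent, so $\ga_mQ\leq V$ for all large $m$. The torsion subgroup of $V$ is finite and $\ga_\omega Q=1$, so $\ga_mQ$ is moreover torsion-free for all large $m$. We fix such an $m$ for which $h(\ga_mG)$ takes its least possible value. Then $\ga_mG/\ga_nG$ is finite for all $n\geq m$, and this gives (1).

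The group $L=\ga_mQ$ is non-trivial and free abelian, and $L/[L,Q]$ is finite. Let $g_1,\dots,g_r\in G$ represent the elements of $Q/V$. The endomorphism $y\mapsto\prod_jy^{g_j}$ of $L$ kills $[L,Q]$, since $V$ acts trivially on $L$. So its image is finite, and hence trivial. Therefore $\prod_j[y,g_j]=y^{-r}$ for all $y\in L$, which is (2).

Finally, let $u_1,\dots,u_d\in\ga_mG$ lift a basis of $L$, and suppose that (3) fails. Then there is $e\geq1$ such that each $u_j^e$ acts trivially on the torsion subgroup of every $Z_{i+1}/Z_i$, and unipotently on the quotient by it. Hence the operators $u_j^e-1$ are nilpotent on $Z_{i+1}/Z_i$. They commute, because $F$ acts trivially and $L$ is abelian. So the group $R=\langle F,u_1^e,\dots,u_d^e\rangle$ acts nilpotently on every $Z_{i+1}/Z_i$. Since $R/F=L^e$ is abelian, $R$ is nilpotent. But $R$ is normal in $G$ and properly contains $F$, a contradiction.
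\end{proof}

\begin{prop}\label{negative}
Suppose that $G$ is not metanilpotent. Then there are polycyclic para-$G$ groups of arbitrarily large Hirsch length, and $\hG$ has a section isomorphic to $\Z\wr\Z$.
\end{prop}

\begin{proof}
Take $m$, $g_1,\dots,g_r$, $u$ and $i$ as in Lemma \ref{setup}. Put $A=Z_{i+1}/Z_i$, and let $\lambda$ be an eigenvalue of $u$ on $A\otimes\C$ that is not a root of unity. It is a non-zero algebraic integer.

All closures in this proof are taken in $\hG$. By Lemma \ref{closure}, the subgroups $\ove F$, $\ove{Z_i}$ and $\ove{Z_{i+1}}$ are normal in $\hG$, and $[\ove{Z_{i+1}},\ove F]\leq\ove{Z_i}$. So
\[
\mathbf A=\ove{Z_{i+1}}\big/\ove{Z_i}
\]
is a Hausdorff abelian group on which $\hG$ acts continuously and $\ove F$ acts trivially. Since $Z_i$ is closed in $G$, we have $G\cap\ove{Z_i}=Z_i$. Thus $A$ is a $G$-submodule of $\mathbf A$.

For every $k\geq1$, Lemma \ref{equation} provides $x_k\in\hG_m$ with
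\[
x_k=u\,\big([x_k,g_1]\cdots[x_k,g_r]\big)^k.
\]
The group $H_k=\langle G,x_k\rangle$ is para-$G$, so it is polycyclic by Theorem \ref{A}.

\begin{claim}\label{growth}
The Hirsch length $h(H_k)$ tends to infinity with $k$.
\end{claim}

As $\ga_mG$ is dense in $\hG_m$, the congruence of Lemma \ref{setup}(2) holds modulo $\ove F$ for all $y\in\hG_m$. Applying it to $y=x_k$ gives
\begin{equation}\label{root}
x_k^{\,1+kr}\equiv u\mod\ove F.
\end{equation}
Let $A_k$ be the image of $H_k\cap\ove{Z_{i+1}}$ in $\mathbf A$. This is a finitely generated abelian group of rank at most $h(H_k)$, it contains $A$, and it is invariant under $x_k$. By \eqref{root}, $x_k$ has an eigenvalue $\mu_k$ on $A_k\otimes\C$ with $\mu_k^{1+kr}=\lambda$.

The number $\mu_k$ is an algebraic integer of degree at most $h(H_k)$. Every conjugate of $\mu_k$ is a root of a conjugate of $\lambda$, so the absolute values of these conjugates are bounded independently of $k$. Only finitely many algebraic integers of a given degree satisfy such a bound. However, the $\mu_k$ are pairwise distinct: if $\mu_k=\mu_l$ with $k\neq l$, then $\mu_k^{(k-l)r}=1$, and $\lambda$ would be a root of unity. This proves Claim \ref{growth}.

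We turn to the second assertion. Choose a non-zero homomorphism $\phi\colon A\to\C$ with $\phi(b^u)=\lambda\phi(b)$ for all $b\in A$, and an element $a\in A$ with $\phi(a)\neq0$. Let $\mathbf C$ be the closure of $\langle u\rangle$. It is profinite by Lemma \ref{setup}(1).

\begin{claim}\label{baire}
There exists $y\in\mathbf C$ such that $a\cdot f(y)\neq0$ in $\mathbf A$ for every non-zero polynomial $f\in\Z[X]$.
\end{claim}

For each such $f$, the set $\mathbf C_f=\{y\in\mathbf C: a\cdot f(y)=0\}$ is closed. If $u^n\in\mathbf C_f$, then applying $\phi$ gives $f(\lambda^n)=0$, and this happens for only finitely many $n\in\Z$. Every non-empty open subset of $\mathbf C$ contains a coset of an open subgroup, so it contains $u^n$ for infinitely many $n$. Hence each $\mathbf C_f$ has empty interior, and the claim follows from the Baire category theorem.

For $y$ as in Claim \ref{baire}, the conjugates $a^{y^n}$ with $n\in\Z$ are a basis of a free abelian subgroup of $\mathbf A$. No non-trivial power of $y$ centralises this subgroup. So $a$ and the image of $y$ generate a copy of $\Z\wr\Z$ in $\hG/\ove{Z_i}$.
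\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Proposition \ref{positive}, (i) implies (ii) and (iv). Finitely generated sections of a locally polycyclic group are polycyclic, so (ii) implies (iii). Clearly, (iv) implies (v). By Proposition \ref{negative}, each of (iii) and (v) implies (i).
\end{proof}

\section{Examples of derived length three}\label{secex}

All our examples are dense subgroups of a single pro-$2$ group. Let $\Lambda=\Z_2[\sqrt3]$, and denote by $b\mapsto b^*$ the automorphism that changes the sign of $\sqrt3$. This is the ring of integers of a ramified quadratic extension of $\Q_2$, so $\Lambda^\times$ is a pro-$2$ group. The unit
\[
u=2+\sqrt3
\]
has infinite order and satisfies $uu^*=1$. Let $\UU\cong\Z_2$ be the closure of $\langle u\rangle$ in $\Lambda^\times$. It acts on $\Lambda$ by multiplication, and it is inverted by the involution $s\colon b\mapsto-b^*$ of the additive group $\Lambda$. So we can form the pro-$2$ group
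\[
\PP=\Lambda\rtimes\big(\UU\rtimes\langle s\rangle\big).
\]
Let $t\in\PP$ be the element corresponding to $1\in\Lambda$. For $v\in\UU$, put $R_v=\Z[v,v^{-1}]\subseteq\Lambda$ and
\[
\Gamma(v)=\langle t,v,s\rangle=R_v\rtimes\big(\langle v\rangle\rtimes\langle s\rangle\big).
\]
These groups are residually-$2$, being subgroups of $\PP$.

\begin{lem}\label{completion}
Let $v=\alpha+\beta\sqrt3$ be a topological generator of $\UU$, where $\alpha,\beta\in\Q$ and $\beta$ is a $2$-adic unit. Then the inclusion $\Gamma(v)\leq\PP$ extends to an isomorphism $\widehat{\Gamma(v)}\cong\PP$.
\end{lem}

\begin{proof}
The involution $s$ inverts $t$ and $v$, so the abelianisation of $\Gamma(v)$ is a finite $2$-group. Hence all its lower central quotients are finite $2$-groups, and its nilpotent and pro-$2$ topologies coincide. It remains to see that $\Gamma(v)$ is dense in $\PP$ and that $\PP$ induces on it the full pro-$2$ topology.

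Let $\Z_{(2)}=\Q\cap\Z_2$. By the assumptions on $v$, localising $R_v$ at $2$ gives $\Z_{(2)}[\sqrt3]$. So the map $R_v/2^kR_v\to\Lambda/2^k\Lambda$ is an isomorphism for all $k$. The map $\langle v\rangle/\langle v^{2^k}\rangle\to\UU/\UU^{2^k}$ is an isomorphism too. Therefore $\Gamma(v)$ is dense, and it meets the open subgroup $2^k\Lambda\rtimes\UU^{2^k}$ in $2^kR_v\rtimes\langle v^{2^k}\rangle$. This intersection is generated by $2^k$-th powers, so it lies in every normal subgroup of index $2^k$ of $\Gamma(v)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cc}]
Let $G=\Gamma(u)=\Z[\sqrt3]\rtimes D_\infty$. It is abelian-by-metabelian, and $G'$ contains the non-commuting elements $t^2$ and $u^2$. So its derived length is three. By Lemma \ref{completion}, we may identify $\hG$ with $\PP$.

For odd $q\geq3$, let $v\in\UU$ be the $q$-th root of $u$ and put $H_q=\Gamma(v)=\langle G,v\rangle$. Since $v^q\in G$ and $v^2\in H_q'$, we have $H_q=GH_q'$. So $H_q$ is para-$G$ by Lemma \ref{para}.

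As $u$ is the fundamental unit of $\Q(\sqrt3)$, it is not an $\ell$-th power in this field for any odd prime $\ell$. So $X^q-u$ is irreducible over $\Q(\sqrt3)$ by \cite[Chapter VI, Theorem 9.1]{Lan02}, and $v$ is an algebraic unit of degree $2q$. Hence $R_v\cong\Z^{2q}$ and $h(H_q)=2q+1$. Commensurable polycyclic groups have the same Hirsch length, so the groups $H_q$ are pairwise non-commensurable. Since $h(G)=3$, none of them embeds in $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Consider the elements
\[
z=\frac{1+4\sqrt3}{1-4\sqrt3}=-\frac{49+8\sqrt3}{47}
\qquad\text{and}\qquad
w=uz=-\frac{122+65\sqrt3}{47}
\]
of $\Lambda^\times$. We first check that $w$ is a topological generator of $\UU$. The $2$-adic logarithm is an isomorphism $1+8\Lambda\to8\Lambda$. It commutes with $*$ and takes $1+16\Lambda$ onto $16\Lambda$. So it identifies the group
\[
\mathbf T=\{b\in1+8\Lambda: bb^*=1\}
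\]
with $8\sqrt3\,\Z_2$, and any element of $\mathbf T$ outside $1+16\Lambda$ generates $\mathbf T$ topologically. One such element is $u^4=97+56\sqrt3$. Since $z\in\mathbf T$, we get $z=u^{4c}$ for some $c\in\Z_2$. Thus $w=u^{1+4c}$ generates $\UU$ topologically.

Let $G=\Gamma(u)$ and $H=\Gamma(w)$. The group $G$ is polycyclic, and $\hG\cong\PP\cong\widehat H$ by Lemma \ref{completion}. Suppose that $H$ is finitely presented. Then so is its subgroup $R_w\rtimes\langle w\rangle$ of index two. By a theorem of Bieri and Strebel \cite{BS78}, a finitely presented soluble group with an epimorphism onto $\Z$ is an ascending HNN extension of a finitely generated subgroup of the kernel. So there is a non-zero finitely generated subgroup $B\leq R_w$ with $wB\subseteq B$ or $w^{-1}B\subseteq B$. Then $w$ or $w^{-1}$ is an algebraic integer. This is impossible, because both have trace $-244/47$.
\end{proof}

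\end{document}
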